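\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ty}{\{w_1,\ldots,w_t\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Power-saving upper bounds and a $\log\log q$ threshold\\ for separating hash families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C(N,q,\ty)$ be the largest number of columns of a separating hash family with $N$ rows, $q$ symbols and type $\ty$. Put $u=\sum_i w_i$ and $v=u-\max_i w_i$, and write $N=(u-1)(k-1)+r$ with $1\le r\le u-1$. For every fixed type this number is known to be $q^{k-o(1)}$, although random families reach only the exponent $N/(u-1)$. We determine how long the rounded exponent $k$ survives when the type grows with $q$. For fixed $k\ge2$ and $r$, and $\ln u\le(\ln q)^{1/4}$, the maximum is $q^{k-o(1)}$ if $v=o(\log\log q)$, and it drops to $q^{k-1+o(1)}$ if $v/\log\log q\to\infty$. The upper bound replaces the graph removal lemma by an entropy inequality, and it saves a power of $q$. The lower bound is a Behrend-type construction over a polynomial ring.
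\end{abstract}

\section{Introduction}

Separating hash families, introduced by Stinson, Wei and Chen \cite{SWC}, contain perfect hash families, frameproof codes and secure frameproof codes as special cases. The basic extremal question about them is how large the universe can be for a given number of functions.

An {\it $(N;n,q)$-hash family} is a list of functions $f_1,\ldots,f_N$ from an $n$-set $X$ to a $q$-set. We call the functions {\it rows} and the elements of $X$ {\it columns}. A row {\it separates} disjoint sets $C_1,\ldots,C_t\subseteq X$ if their images are pairwise disjoint. The family is an $SHF(N;n,q,\ty)$ if any disjoint sets of sizes $w_1,\ldots,w_t$ are separated by some row, and $C(N,q,\ty)$ is the largest $n$ for which such a family exists. Throughout, $t\ge2$, $q\ge 2$, $w_1\le\cdots\le w_t$, and
\[
u=w_1+\cdots+w_t,\qquad v=u-w_t .
\]
Frameproof codes are the case $v=1$, and perfect hash families are the case $v=u-1$. We assume $N\ge u$ and write
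\begin{equation}\label{eq:kr}
N=(u-1)(k-1)+r,\qquad 1\le r\le u-1,
\end{equation}
so that $k=\lceil N/(u-1)\rceil\ge2$.

The classical bounds, valid for all parameters, are
\begin{equation}\label{eq:classical}
\Big\lfloor \tfrac12\Big(q\big/\tbinom u2\Big)^{N/(u-1)}\Big\rfloor\le C(N,q,\ty)\le (u-1)q^{k}.
\end{equation}
The lower bound is probabilistic; see \cite{Bl} and Section~2. The upper bound is due to Bazrafshan and Trung \cite{BT}, who sharpened a bound of Blackburn, Etzion, Stinson and Zaverucha \cite{BESZ}. Shangguan and Ge \cite{SG} reduced its leading coefficient to $r$. The two exponents in \eqref{eq:classical} differ whenever $r<u-1$, and it was asked in \cite{BESZ} whether the rounded one is correct.

Ge, Shangguan and Wang \cite{GSW} studied the first case, $N=u$. They used the graph removal lemma to find rainbow cycles in linear hypergraphs, and deduced that $C(u,q,\ty)=o(q^2)$ for every fixed type with $v\ge2$. They conjectured that the exponent $2$ is nevertheless correct, which Wei, Zhang and Ge \cite{WZG} proved. Recently Wei and Ge settled the question of \cite{BESZ} for all lengths.

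\begin{theorem}[\cite{WG}]\label{thm:WG}
For every fixed type and fixed $N$, we have $C(N,q,\ty)\ge q^{k-o(1)}$ as $q\to\infty$.
\end{theorem}

These results leave open how the answer depends on the type. Theorem~\ref{thm:WG} assumes that $u$ is fixed. The upper bound of \cite{GSW} reduces every type to $\{1,1,1\}$ or $\{2,2\}$, so it gains nothing from a large $u$. With the best known removal lemma \cite{Fox} it saves a factor $2^{\Omega(\log^*q)}$. Our main theorem shows that the rounded exponent is a phenomenon of very small types, and it locates the point where this exponent fails.

\begin{theorem}\label{thm:main}
Fix integers $k\ge2$ and $r\ge1$. Let the type depend on $q$, with $r<u\le\exp((\ln q)^{1/4})$, and let $N$ be given by \eqref{eq:kr}. Then, as $q\to\infty$,
\[
\log_q C(N,q,\ty)\longrightarrow
\begin{cases}
k&\text{if } v/\ln\ln q\to0,\\
k-1&\text{if } v/\ln\ln q\to\infty.
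\end{cases}
\]
\end{theorem}

For example, a $t$-perfect hash family with $t$ rows can have $q^{2-o(1)}$ columns when $t=o(\ln\ln q)$, but only $q^{1+o(1)}$ columns when $t/\ln\ln q\to\infty$. The theorem comes from the first two of the following explicit results.

\begin{itemize}
\item Firstly, we prove an upper bound for all parameters (Theorem~\ref{thm:upper}). For fixed $k$ it reads
\[
C(N,q,\ty)\le 4u^2\,q^{\,k-1+O\left(\sqrt{r\ln\ln (uq)/v}\right)}.
\]
To our knowledge, no earlier upper bound saves a power of $q$ over $q^k$ for types of size polylogarithmic in $\log q$.

\item Secondly, we construct families with $q^{k(1-4\eps)}$ columns whenever $\ln q\ge(9/\eps)^{4k^3v}\ln N$ (Theorem~\ref{thm:lower}). This extends Theorem~\ref{thm:WG} to every $v=o(\ln\ln q)$, which is the full range by the upper bound.

\item Thirdly, for $N=u$ we describe both sides of the threshold more precisely (Theorem~\ref{thm:short}). Below it, the saving over $q^2$ is at least doubly exponential in $v$. This improves on the removal lemma once $v$ exceeds a constant times $\log\log^*q$. Above it, the maximum is $q^{1+\Theta(\ln\ln q/v)}$ for a range of unbalanced types, so the probabilistic exponent $1+1/(u-1)$ is still not the truth.
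\end{itemize}

The upper bound is related to the rainbow Tur\'an problem \cite{KMSV}. Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} proved that a properly edge-coloured graph on $n$ vertices with average degree at least a constant times $\log n\log\log n$ has a rainbow cycle. As in that line of work \cite{ABSZZ,To}, and following Koml\'os and Szemer\'edi \cite{KS}, we pass to an extremal substructure and grow reachable sets in it. Here the colour classes are unions of large cliques, and we choose an extremal probability measure, for which about $\log\log q$ colours suffice. The resulting inequality has the entropy form of a Brascamp--Lieb inequality \cite{CC}. Our construction uses Behrend's spheres \cite{Be} and the elimination argument of Wei and Ge \cite{WG}, who built on Alon and Shapira \cite{AS}. We replace their rapidly growing integer coefficients by indeterminates, and this gives the right dependence on the type.

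The paper is organized as follows. Section~2 fixes notation. Section~3 finds rainbow subgraphs, and Section~4 deduces the upper bound. Section~5 gives the construction and proves Theorem~\ref{thm:main}. Section~6 treats $N=u$. Section~7 lists what remains open.

\section{Preliminaries}

\subsection{Collision graphs}

\begin{definition}
A {\it collision graph} of a hash family is a loopless multigraph whose vertices are distinct columns and whose edges are labelled by distinct rows, such that the two ends of an edge labelled $i$ have the same image under $f_i$.
\end{definition}

Two parallel edges count as a cycle of length two. If the columns are viewed as the edges of an $N$-partite hypergraph, then the collision cycles of length at least three are the rainbow cycles of \cite{GSW}. We use the following restatement of the definition repeatedly. Disjoint sets $C_1,\ldots,C_t$ are separated by no row if and only if some collision graph on their union uses all $N$ rows and has no edge inside any $C_j$.

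Since we need the lower bound in \eqref{eq:classical} for growing $u$, we recall its proof. Let $n$ be the left side, and choose $2n$ columns at random. The expected number of $u$-sets with a collision in every row is at most $\binom{2n}{u}(\binom u2/q)^N\le n$. Delete one column from each of them.

\subsection{Entropy}

Logarithms are natural unless a base is shown. For probability measures $\pi,\nu$ on a finite set, $H(\nu)$ is the entropy and $D(\pi\|\nu)=\sum_x\pi(x)\ln(\pi(x)/\nu(x))$ is the relative entropy. We write $f\nu$ for the image of $\nu$ under a map $f$. If $\pi$ is supported on $A$, then Jensen's inequality gives
\begin{equation}\label{eq:support}
D(\pi\|\nu)\ge\ln\frac1{\nu(A)},
\end{equation}
with equality for $\pi=\nu(\,\cdot\mid A)$.

\subsection{Critical graphs}

For a given $k\ge2$, a loopless multigraph on $s\ge2$ vertices is {\it critical} if it has $(k-1)(s-1)+1$ edges and every nonempty proper vertex subset $U$ spans at most $(k-1)(|U|-1)$ edges. For $k=2$ the critical graphs are the cycles. Every loopless multigraph with $s$ vertices and more than $(k-1)(s-1)$ edges has a critical subgraph: take a minimal vertex set that spans too many edges, and discard the surplus.

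\begin{lemma}[Nash-Williams \cite{NW}]\label{lem:NW}
If every nonempty vertex subset $U$ of a multigraph spans at most $(k-1)(|U|-1)$ edges, then its edges can be partitioned into $k-1$ forests.
\end{lemma}

In particular, deleting any edge from a critical graph leaves $k-1$ edge-disjoint spanning trees.

\section{Rainbow subgraphs of large hash families}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:rainbow}
Let $f_1,\ldots,f_N$ be functions from $X$ to a $Q$-set, let $0<\gamma\le1$, and let $\ell,m$ be positive integers with
\[
\ell\ge\frac3\gamma\ln(4\ln|X|),\qquad 12\ell m\le\gamma N,\qquad |X|\ge12\ell m\,Q^{1+\gamma}.
\]
Then there is a connected bipartite collision graph $G$ with
\[
|E(G)|=|V(G)|+m-1\le3\ell m.
\]
\end{theorem}

For $m=1$ this gives an even rainbow cycle of length $O(\gamma^{-1}\ln\ln|X|)$. We first choose a good measure on the columns.

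\begin{lemma}\label{lem:measure}
For every $\gamma>0$ there is a probability measure $\nu$ on $X$ such that
\begin{itemize}
\item[(a)] $\nu(x)\le Q^{1+\gamma}/|X|$ for all $x\in X$;
\item[(b)] every probability measure $\pi$ on $\supp\nu$ satisfies
\[
\frac1N\sum_{i=1}^N D(f_i\pi\|f_i\nu)\le\frac{D(\pi\|\nu)}{1+\gamma}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta=(1+\gamma)/N$, and let $\nu$ maximize the continuous function
\[
\Phi(\nu)=H(\nu)-\theta\sum_iH(f_i\nu).
\]
Comparison with the uniform measure gives $\Phi(\nu)\ge\ln|X|-(1+\gamma)\ln Q$. The measure $\nu$ is interior to the face of the simplex determined by its support, and $\Phi$ is smooth there. Hence
\begin{equation}\label{eq:lagrange}
-\ln\nu(x)+\theta\sum_i\ln (f_i\nu)(f_i(x))
\end{equation}
has the same value for all $x\in\supp\nu$. Averaging against $\nu$ shows that this value is $\Phi(\nu)$. The sum in \eqref{eq:lagrange} is nonpositive, so $-\ln\nu(x)\ge\Phi(\nu)$, which proves (a). Averaging \eqref{eq:lagrange} against $\pi$ gives
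\[
D(\pi\|\nu)-\theta\sum_iD(f_i\pi\|f_i\nu)=\Phi(\nu)-\Phi(\pi)\ge0,
\]
which proves (b).
\end{proof}

For a nonempty set $A\subseteq\supp\nu$, put
\[
\df(A)=\ln\frac1{\nu(A)},\qquad \Gamma_iA=\{y\in\supp\nu: f_i(y)\in f_i(A)\}.
\]
Suppose that $i_1,\ldots,i_\ell$ are distinct and $y\in\Gamma_{i_\ell}\cdots\Gamma_{i_1}\{x\}$, with $y\ne x$. Then $x$ and $y$ are joined by a collision path whose labels are among $i_1,\ldots,i_\ell$. It is obtained from the obvious walk by deleting its closed subwalks.

\begin{lemma}\label{lem:step}
Let $0<\gamma\le1$ and let $\nu$ be as in Lemma~\ref{lem:measure}. For every nonempty $A\subseteq\supp\nu$ and every set $U$ of at most $\gamma N/4$ rows, some $i\notin U$ satisfies
\[
\df(\Gamma_iA)\le e^{-\gamma/3}\df(A).
\]
\end{lemma}

\begin{proof}
Take $\pi=\nu(\,\cdot\mid A)$. The measure $f_i\pi$ is supported on $f_i(A)$, and $(f_i\nu)(f_i(A))=\nu(\Gamma_iA)$. By \eqref{eq:support} and Lemma~\ref{lem:measure}(b),
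\[
\sum_{i=1}^N\df(\Gamma_iA)\le\frac{N\df(A)}{1+\gamma}.
\]
All terms are nonnegative, and at least $(1-\gamma/4)N$ of them have $i\notin U$. It remains to note that $(1+\gamma)(1-\gamma/4)\ge1+\gamma/2\ge e^{\gamma/3}$.
\end{proof}

The next lemma takes care of parity.

\begin{lemma}\label{lem:ear}
Let $G$ be a connected bipartite collision graph, possibly a single vertex, and let $y\notin V(G)$. Suppose that three collision paths of length at most $\ell$ join $y$ to $V(G)$, and that no row occurs twice among the labels of $G$ and of these paths. Then $G$ lies in a connected bipartite collision graph $G'$ with $|E(G')|\le|E(G)|+3\ell$ and
\[
|E(G')|-|V(G')|=|E(G)|-|V(G)|+1.
\]
\end{lemma}

\begin{proof}
Call the sides of $G$ side $0$ and side $1$. Stop each path at its first vertex in $G$. Give weight $1+\sigma$ to an edge of a path that ends on side $\sigma$ of $G$, and weight $1$ to all other edges of the paths. Form the union $W$ of the paths, with all vertices of $G$ identified to one vertex $o$.

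The multigraph $W$ has three edge-disjoint paths from $y$ to $o$. If each of its blocks were an edge or a cycle, then two edges would separate $y$ from $o$. So $W$ contains two vertices joined by three internally disjoint paths. Two of these paths have weights of equal parity, and they form a cycle $Z$ of even weight.

Let $W'$ consist of $Z$ and a shortest path from $o$ to $Z$. It is connected and its only cycle is $Z$. We can therefore choose $\sigma:V(W')\to\mathbb Z_2$ with $\sigma(o)=0$ such that the values at the ends of each edge add up to its weight. Add the edges of $W'$ to $G$, and put each new vertex $z$ on side $\sigma(z)$. The result is connected and bipartite. It has $|V(W')|$ new edges and $|V(W')|-1$ new vertices.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rainbow}}]
Take $\nu$ from Lemma~\ref{lem:measure}, and let $x$ be a column of largest mass, so that $\df(\{x\})\le\ln|X|$. We start from $G=\{x\}$ and apply Lemma~\ref{lem:ear} $m$ times.

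In each round, apply Lemma~\ref{lem:step} $\ell$ times starting from $\{x\}$, always choosing a row that has not been used before. Do this three times. At most $3\ell m\le\gamma N/4$ rows are used in the whole proof, so the choices are possible. We obtain three sets of the form $\Gamma_{i_\ell}\cdots\Gamma_{i_1}\{x\}$, each satisfying
\[
\df\le e^{-\gamma\ell/3}\ln|X|\le\frac14.
\]
Each has measure greater than $3/4$, so their intersection has measure greater than $1/4$. The current graph has at most $3\ell m$ vertices, and by Lemma~\ref{lem:measure}(a) their total mass is at most $1/4$. Hence the intersection contains a column $y\notin V(G)$, and Lemma~\ref{lem:ear} applies. After $m$ rounds, $|E(G)|-|V(G)|=m-1$ and $|E(G)|\le3\ell m$.
\end{proof}

\section{An upper bound for $SHF(N;n,q,\ty)$}

We now prove the general upper bound.

\begin{theorem}\label{thm:upper}
With $k,r$ as in \eqref{eq:kr}, put
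\[
Q=q^{k-1},\qquad m=\Big\lceil\frac r{k-1}\Big\rceil,\qquad L=\ln(12\ln(uQ)),
\]
\[
\gamma=\max\Big\{\frac{36mL}{v},\ 7\sqrt{\frac{mL}{u}}\Big\}.
\]
Then $C(N,q,\ty)\le4u^2Q^{1+\gamma}$.
\end{theorem}

The following lemma completes a small collision graph to a forbidden configuration. It is a form of the deletion argument behind the Johnson-type bound of \cite{SG}.

\begin{lemma}\label{lem:complete}
Let $m\ge1$ and $N'=u-1+m$. Every $SHF(N';n,Q,\ty)$ has a set $X'$ of at least $n-(u-1)N'Q$ columns that supports no connected bipartite collision graph $G$ with $|E(G)|=|V(G)|+m-1$ and $|V(G)|\le v/3$.
\end{lemma}

\begin{proof}
As long as some symbol occurs in some row in at least one and at most $u-1$ of the remaining columns, delete those columns. This happens at most once for each row and symbol. Let $X'$ be what remains. Every symbol that occurs in a row on $X'$ occurs there at least $u$ times.

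Split the classes of the type into two groups of total weights $a$ and $b$, with $a,b\ge v/3$. If $w_t\ge u/3$, use $a=w_t$ and $b=v$. Otherwise add classes to the first group until its weight reaches $u/3$; the weight is then below $2u/3$.

Suppose that $X'$ supports a graph $G$ as in the statement. Its two sides are nonempty and have at most $a$ and $b$ vertices, respectively. Exactly $u-|V(G)|$ rows are unused. For each unused row $i$ in turn, choose a side that has not reached its target size and a vertex $x$ on the other side. Add to the chosen side a new column $y\in X'$ with $f_i(y)=f_i(x)$, and join it to $x$ by an edge labelled $i$. Such a column exists because fewer than $u$ columns have been used.

At the end the sides have sizes $a$ and $b$, and every row labels an edge between them. Dividing the sides into the classes of their groups gives sets that no row separates, a contradiction.
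\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
If $\gamma>1$, the result follows from \eqref{eq:classical}, since $q^k\le Q^2$. So let $\gamma\le1$, and suppose that there is a family with $n>4u^2Q^{1+\gamma}$ columns.

Group its rows into $N'=u-1+m\le2u$ blocks of at most $k-1$ rows each, and regard each block as a single row over $Q$ symbols. The new family has the same type. Lemma~\ref{lem:complete} gives a set $X'$ of more than $2u^2Q^{1+\gamma}\ge4uQ^{1+\gamma}$ columns. Choose $X\subseteq X'$ of size $\lceil4uQ^{1+\gamma}\rceil$. Then $|X|\le(uQ)^3$, so $\ln(4\ln|X|)\le L$.

Put $\ell=\lceil3L/\gamma\rceil\le4L/\gamma$. The definition of $\gamma$ gives
\[
3\ell m\le\frac{12mL}{\gamma}\le\frac v3,\qquad 12\ell m\le\frac{48mL}{\gamma}\le\gamma u\le\gamma N'.
\]
The second inequality also gives $|X|\ge12\ell mQ^{1+\gamma}$. By Theorem~\ref{thm:rainbow}, $X$ supports a connected bipartite collision graph $G$ with $|E(G)|=|V(G)|+m-1\le v/3$. This contradicts the choice of $X'$.
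\end{proof}

\section{A lower bound for $SHF(N;n,q,\ty)$}

In this section we show that the factor $\ln\ln q$ in Theorem~\ref{thm:upper} is necessary.

\begin{theorem}\label{thm:lower}
Let $k$ be as in \eqref{eq:kr} and let $0<\eps\le1/4$. If $\ln q\ge(9/\eps)^{4k^3v}\ln N$, then $C(N,q,\ty)\ge q^{k(1-4\eps)}$.
\end{theorem}

We exclude all small critical collision graphs at once.

\begin{proposition}\label{prop:construction}
Let $k,N\ge2$, $g\ge1$ and $0<\eps\le1/4$, and suppose that $\ln q\ge(9/\eps)^{4kg}\ln N$. Then there is an $(N;n,q)$-hash family with $n\ge q^{k(1-4\eps)}$ that has no critical collision graph with at most $g$ edges.
\end{proposition}

We first treat a single critical graph, with real coefficients that may depend on the graph. The elimination in the next proof is taken from \cite{WG}.

\begin{lemma}\label{lem:rigid}
Every critical graph $G$ has vectors $c_e\in\mathbb R^k$, $e\in E(G)$, with the following property. Let $\xi^a=(\xi^a_1,\ldots,\xi^a_k)\in(\mathbb R^d)^k$ for $a\in V(G)$. Suppose that the Euclidean norm $\|\xi_1^a\|$ does not depend on $a$, and that
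\begin{equation}\label{eq:edge}
\sum_{j=1}^kc_{e,j}(\xi^a_j-\xi^b_j)=0\qquad\text{for every edge } e=ab.
\end{equation}
Then all $\xi^a$ are equal.
\end{lemma}

\begin{proof}
Orient the edges and fix a root $o$. Consider the terms with $j\ge2$ in \eqref{eq:edge} as linear forms in the differences $\xi_j^a-\xi_j^o$, for $a\ne o$. Their coefficient matrix $T$ has $|E(G)|$ rows and $|E(G)|-1$ columns.

Fix an edge $e_0$. By Lemma~\ref{lem:NW}, $G-e_0$ splits into spanning trees $T_2,\ldots,T_k$. Put $c_{e,j}=1$ for $e\in T_j$, and let all other coefficients be zero. The minor of $T$ that omits the row $e_0$ is then nonzero. So every maximal minor of $T$ is a nonzero polynomial in the $c_{e,j}$ with $j\ge2$, and we choose these numbers so that none of the minors vanishes. Then $T$ has full column rank, and its signed minors form a vector $\lambda$ with $\lambda^{\mathsf T}T=0$ and $\lambda_e\ne0$ for all $e$.

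Since $G$ is connected, there is a flow $(\phi_e)$ that sends one unit from every vertex $a\ne o$ to $o$. Put $c_{e,1}=\phi_e/\lambda_e$. Multiply \eqref{eq:edge} by $\lambda_e$ and sum over the edges. The terms with $j\ge2$ cancel, leaving
\[
\sum_{a\ne o}(\xi_1^a-\xi_1^o)=0.
\]
Thus $\xi_1^o$ is an average of vectors that have the same norm as itself. By strict convexity all $\xi_1^a$ are equal. Now \eqref{eq:edge} and the rank of $T$ show that the remaining differences vanish as well.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:construction}}]
Put
\[
p=kg,\quad h=\Big\lceil\frac p\eps\Big\rceil,\quad M=\binom{h+p}{p},\quad d=\Big\lceil\frac{3M}\eps\Big\rceil,\quad K=\Big\lfloor q^{1/((1+\eps)^2dM)}\Big\rfloor .
\]
Then $M\le(9/\eps)^p$ and $(1+\eps)^2dM\le8M^2/\eps$. The hypothesis gives
\[
\frac{\ln q}{(1+\eps)^2dM}\ge\frac\eps8\Big(\frac9\eps\Big)^{2p}\ln N\ge\frac{10p}{\eps}\ln N.
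\]
Hence $K\ge N^{9p/\eps}$, and so
\begin{equation}\label{eq:K}
K^\eps\ge2pN^g,\qquad K\ge(9/\eps)^{2p}\ge d.
\end{equation}

{\it The family.} Take $p$ indeterminates $z_{j,s}$, for $1\le j\le k$ and $0\le s<g$. For each row $i\in\{1,\ldots,N\}$ put
\[
c_{i,j}(z)=\sum_{s=0}^{g-1}i^{\,s}z_{j,s}.
\]
By polynomial interpolation, the vectors $c_i(\zeta)\in\mathbb R^k$ of any $g$ or fewer rows can be prescribed arbitrarily by the choice of a real point $\zeta$.

Consider all tuples $x=(x_1,\ldots,x_k)$ of polynomials in $z$ of total degree at most $h$, with coefficients in $\{0,\ldots,K-1\}^d$. There are $K^{kdM}$ of them. The $M$ coefficient vectors of $x_1$ have a Gram matrix, and the number of possible Gram matrices is at most
\[
(dK^2)^{M^2}\le K^{3M^2}\le K^{\eps dM}.
\]
Let $X$ be a largest set of tuples with a common Gram matrix, so that $|X|\ge K^{(k-\eps)dM}$. Define
\[
f_i(x)=\sum_{j=1}^kc_{i,j}(z)\,x_j(z).
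\]

This polynomial has degree at most $h+1$, and its coefficient vectors have nonnegative entries smaller than $pN^gK$. There are $M(1+\frac p{h+1})\le(1+\eps)M$ monomials of degree at most $h+1$. By \eqref{eq:K}, each row takes at most $K^{(1+\eps)^2dM}\le q$ values. Also $K+1\le K^{1+\eps}$, so $q\le K^{(1+\eps)^3dM}$. Therefore
\[
|X|\ge q^{(k-\eps)/(1+\eps)^3}\ge q^{k(1-4\eps)}.
\]

{\it No small critical graph.} Suppose that $G$ is a critical collision graph with at most $g$ edges, on distinct columns $x^a$, $a\in V(G)$. Take the vectors $c_e$ from Lemma~\ref{lem:rigid}. The labels of $G$ are distinct, so there is a real point $\zeta$ with $c_i(\zeta)=c_e$ whenever $e$ has label $i$.

Expand all polynomials in powers of $z-\zeta$. Choose a monomial $(z-\zeta)^\alpha$ of least total degree whose coefficient $\xi^a\in(\mathbb R^d)^k$ in $x^a$ is not the same for all $a$. For an edge $e=ab$ with label $i$, we have the polynomial identity
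\[
\sum_jc_{i,j}(z)\big(x^a_j(z)-x^b_j(z)\big)=0.
\]
The differences in it have no terms of degree below $|\alpha|$. Taking the coefficient of $(z-\zeta)^\alpha$ therefore gives \eqref{eq:edge}.

Moreover, $\xi_1^a$ is a linear combination of the original coefficient vectors of $x_1^a$, with scalars that depend only on $\zeta$ and $\alpha$. Its norm is thus determined by the common Gram matrix. By Lemma~\ref{lem:rigid} all $\xi^a$ are equal, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Apply Proposition~\ref{prop:construction} with $g=k(k-1)v$. Suppose that no row separates some sets $C_1,\ldots,C_t$ of sizes $w_1,\ldots,w_t$. They carry a collision graph with $u$ vertices and $N>(k-1)(u-1)$ edges in which $C_t$ is independent. Let $G$ be a critical subgraph, with $s$ vertices, of which $s_1$ lie in $C_t$.

Deleting a vertex of $G$ leaves at most $(k-1)(s-2)$ edges, so every degree is at least $k$. Hence
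\[
ks_1\le|E(G)|\le(k-1)(s_1+v-1)+1.
\]
This gives $s_1\le(k-1)(v-1)+1$, and then $|E(G)|\le k(k-1)v=g$. This contradicts the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Since $u=q^{o(1)}$, the bounds \eqref{eq:classical} place $\log_qC(N,q,\ty)$ between $k-1-o(1)$ and $k+o(1)$.

If $v=o(\ln\ln q)$, then $(9/\eps)^{4k^3v}\ln N\le(\ln q)^{1/4+o(1)}$ for every fixed $\eps$. So Theorem~\ref{thm:lower} applies for every fixed $\eps$ and all large $q$, and the limit is $k$.

If $v/\ln\ln q\to\infty$, use Theorem~\ref{thm:upper}. Here $m$ is fixed, $L=(1+o(1))\ln\ln q$ and $u\ge v$. Thus $\gamma\to0$, and the limit is $k-1$.
\end{proof}

\section{Sharper bounds for $SHF(u;n,q,\ty)$}

We now take $N=u$, the case studied in \cite{GSW}. Then $k=2$ and $r=1$.

\begin{theorem}\label{thm:short}
\begin{itemize}
\item[(a)] If $v\ge1600$, then
\[
C(u,q,\ty)\le u^2q+4\max\big\{q^{3/2},\ q^2\exp(-e^{v/200})\big\}.
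\]
\item[(b)] There is an absolute constant $c>0$ such that, for all sufficiently large $q$ and all types with $\ln u\le(\ln q)^{1/4}$ and $v\le(\ln q)^{1/400}$,
\[
C(u,q,\ty)\ge q^{1+c\min\{1,\ \ln\ln q/v\}}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
Put $\Delta=\min\{\frac12\ln q,\,e^{v/200}\}$ and $\gamma=1-\Delta/\ln q\ge1/2$. Suppose that $n>u^2q+4q^{1+\gamma}$. Take $X'$ from Lemma~\ref{lem:complete} with $m=1$, so that $|X'|>4q^{1+\gamma}$. No two columns of $X'$ agree in two rows, since they would form a cycle of length two. Let $\nu$ be the measure that Lemma~\ref{lem:measure} gives on $X'$. Each of its atoms is smaller than $1/4$.

Let $\bar H$ be the average of $H(f_i\nu)$ over the rows. Apply Lemma~\ref{lem:measure}(b) to the point mass at $x$, and average over $x\sim\nu$. This gives $H(\nu)\ge(1+\gamma)\bar H$. For distinct rows $i,j$, the pair $(f_i(x),f_j(x))$ determines $x$. So the mutual information of $f_i(x)$ and $f_j(x)$ is
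\[
I_{ij}=H(f_i\nu)+H(f_j\nu)-H(\nu).
\]
Its average over all pairs is at most $(1-\gamma)\bar H\le\Delta$.

The conditional law of $f_j$, given that $f_i$ equals $f_i(x)$, is supported on $f_j(\Gamma_i\{x\})$. By \eqref{eq:support}, the mean of $\df(\Gamma_j\Gamma_i\{x\})$ over $x\sim\nu$ is therefore at most $I_{ij}$. Choosing $x$ and three disjoint pairs of rows at random, we find a column $x$ and three disjoint pairs $(i,j)$, each with $\df(\Gamma_j\Gamma_i\{x\})\le3\Delta$.

Continue each of these three sets by $\lceil6\ln(12\Delta)\rceil$ applications of Lemma~\ref{lem:step}, always with a new row. The total number of rows used is at most
\[
3(3+6\ln12+0.03v)\le v/8\le\gamma u/4,
\]
so the lemma applies. Each final set has $\df\le1/4$, and hence the three sets share a column $y\ne x$. Lemma~\ref{lem:ear} gives a connected bipartite collision graph with equally many vertices and edges, and at most $v/8$ of each. This contradicts the choice of $X'$.
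\end{proof}

\begin{proof}[Proof of (b)]
As in the proof of Theorem~\ref{thm:lower}, it suffices to exclude collision cycles of length at most $g=2v$. Put $g_0=\lfloor\ln\ln q/200\rfloor$, so that $180^{8g_0}\ln u\le(\ln q)^{0.46}$. If $g\le g_0$, then Proposition~\ref{prop:construction} with $k=2$ and $\eps=1/20$ gives $q^{8/5}$ columns. Assume now that $g>g_0$, and put
\[
\delta=\frac{g_0}{e^2g},\qquad \eta=\frac\delta{40},\qquad J=\Big\lceil\frac{2g\ln u}{\eta}\Big\rceil .
\]
For large $q$ we have $J\le(\ln q)^{0.26}$ and $e^{2-g_0}\le\eta$.

For each row $i$, form a set $F_i\subseteq\{1,\ldots,J\}$ by including each index independently with probability $\delta$. Given a set $I$ of at most $g$ rows, call $j$ {\it overloaded} if $j\in F_i$ for more than $g_0$ rows $i\in I$. This has probability at most $\binom g{g_0}\delta^{g_0}\le e^{-g_0}$, independently for different $j$. The probability of at least $\eta J$ overloaded indices is thus at most
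\[
(e^{1-g_0}/\eta)^{\eta J}\le u^{-2g}.
\]
There are at most $u^g$ nonempty sets $I$. By Chernoff's bound, $|F_i|<\delta J/2$ has probability at most $e^{-\delta J/8}\le u^{-10}$. So we can fix the $F_i$ such that all $|F_i|\ge\delta J/2$ and every $I$ has fewer than $\eta J$ overloaded indices.

Let $n_1$ be the largest integer with $n_1^{J(1-\delta/6)}\le q$. Then $\ln n_1\ge(\ln q)^{0.7}$. Proposition~\ref{prop:construction}, with $k=2$ and $\eps=1/20$, gives rows $f_1,\ldots,f_u$ on a set $B$ of $n_1$ columns, with at most $n_1^{2/3}$ symbols and no collision cycle of length at most $g_0$. Choose greedily a set $X\subseteq B^J$ whose words differ pairwise in at least $\eta J$ positions, with
\[
|X|\ge 2^{-J}n_1^{(1-\eta)J}.
\]
The new row $i$ maps a word $x$ to the list that contains $f_i(x_j)$ for $j\in F_i$ and $x_j$ for $j\notin F_i$. It takes at most $n_1^{J-|F_i|/3}\le q$ values.

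Consider a collision cycle in $X$ with label set $I$, where $|I|\le g$, and a position $j$ that is not overloaded. Along the cycle, the entry in position $j$ changes at most $g_0$ times, and each change is a collision in $B$ in a different row. As $B$ has no collision cycle of length at most $g_0$, the entry never changes. So the words of the cycle differ in fewer than $\eta J$ positions, which is impossible.

Finally, $\ln2\le\eta\ln n_1$ for large $q$. Hence $\ln|X|\ge(1-2\eta)J\ln n_1$ and $\ln q\le(1-\delta/6)(1+\eta)J\ln n_1$. It follows that
\[
\log_q|X|\ge(1-3\eta)(1+\delta/6)\ge1+\delta/12=1+\frac{g_0}{24e^2v}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tight}
Under the hypotheses of Theorem~\ref{thm:short}(b), if also $u\ge v^2/\ln\ln q$, then
\[
C(u,q,\ty)=q^{1+\Theta(\min\{1,\ \ln\ln q/v\})},
\]
with absolute implied constants.
\end{corollary}

\begin{proof}
Only the upper bound remains. For $v\le\ln\ln q$ use \eqref{eq:classical}. Otherwise use Theorem~\ref{thm:upper}, in which $\gamma=O(\ln\ln q/v)$ and $4u^2\le q^{1/v}$.
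\end{proof}

\section{Concluding remarks}

Our upper bounds need the type to grow. For a fixed type they do not improve the known order of magnitude. In particular, we do not settle whether $C(5,q,\{1,1,1\})=o(q^3)$, which was asked in \cite{GSW}.

Beyond the threshold, a gap remains for balanced types. For $t$-perfect hash families with $t$ rows and $\ln\ln q\le t\le(\ln q)^{1/400}$, the exponent exceeds $1$ by an amount between the orders $\ln\ln q/t$ and $\sqrt{\ln\ln q/t}$. The square root arises only because Lemma~\ref{lem:step} must discard the rows already used. We expect that the lower bound is correct.

\begin{conjecture}
Corollary~\ref{cor:tight} holds without the assumption $u\ge v^2/\ln\ln q$.
\end{conjecture}

Theorem~\ref{thm:upper} gives the exponent $k-1+o(1)$ whenever $k$ is fixed, $u=q^{o(1)}$ and $r=o(v/\ln\ln q)$. It says nothing new when $r$ is proportional to $u$. It would be interesting to know how large $u$ must be before the probabilistic exponent $N/(u-1)$ is asymptotically correct for all residues.

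Finally, Proposition~\ref{prop:construction} shows that a $\log\log$ factor is necessary in the rainbow cycle problem when the colour classes are unions of large cliques. It does not decide whether the factor $\log\log n$ in \cite{ABSZZ} is necessary for proper edge-colourings.

\begin{thebibliography}{99}

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, {\it Proc. Lond. Math. Soc.} 130 (2025).

\bibitem{AS} N. Alon and A. Shapira, On an extremal hypergraph problem of Brown, Erd\H{o}s and S\'os, {\it Combinatorica} 26 (2006), 627--645.

\bibitem{BT} M. Bazrafshan and Tran van Trung, Bounds for separating hash families, {\it J. Combin. Theory Ser. A} 118 (2011), 1129--1135.

\bibitem{Be} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, {\it Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

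\bibitem{Bl} S. R. Blackburn, Perfect hash families: probabilistic methods and explicit constructions, {\it J. Combin. Theory Ser. A} 92 (2000), 54--60.

\bibitem{BESZ} S. R. Blackburn, T. Etzion, D. R. Stinson and G. M. Zaverucha, A bound on the size of separating hash families, {\it J. Combin. Theory Ser. A} 115 (2008), 1246--1256.

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, {\it Geom. Funct. Anal.} 19 (2009), 373--405.

\bibitem{Fox} J. Fox, A new proof of the graph removal lemma, {\it Ann. of Math.} 174 (2011), 561--579.

\bibitem{GSW} G. Ge, C. Shangguan and X. Wang, Some intriguing upper bounds for separating hash families, {\it Sci. China Math.} 62 (2019), 269--282; arXiv:1707.01758.

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems, {\it Combin. Probab. Comput.} 16 (2007), 109--126.

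\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, {\it Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, {\it J. London Math. Soc.} 39 (1964), 12.

\bibitem{SG} C. Shangguan and G. Ge, Separating hash families: a Johnson-type bound and new constructions, {\it SIAM J. Discrete Math.} 30 (2016), 2243--2264.

\bibitem{SWC} D. R. Stinson, R. Wei and K. Chen, On generalized separating hash families, {\it J. Combin. Theory Ser. A} 115 (2008), 105--120.

\bibitem{To} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, {\it Adv. Comb.} (2024).

\bibitem{WG} X. Wei and G. Ge, Separating hash families with large universe II, arXiv:2610.41353 (2026).

\bibitem{WZG} X. Wei, X. Zhang and G. Ge, Separating hash families with large universe, {\it J. Combin. Theory Ser. A} (2025), 106075; arXiv:2310.19440.

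\end{thebibliography}

\end{document}
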